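\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vg}{\vc{g}}
\newcommand{\vf}{\vc{f}}
\newcommand{\bfphi}{\boldsymbol{\phi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{{\rm d}}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
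\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}

\title{Statistical solutions to the barotropic Navier--Stokes system:\\ chaos and failure of the ergodic hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long time behavior of weak and statistical solutions to the barotropic Navier--Stokes system on the torus $\T^d$, $d=2,3$, driven by a smooth time independent force of zero mean. The viscosities and the adiabatic exponent $\gamma>\frac d2$ are arbitrary. Each of the following phenomena is produced by forces that are as small as we please.
\begin{itemize}
\item Any smooth flow on a trapping region of $\R^d$ is reproduced, up to scaling and a small $C^k$ error, on an invariant manifold of classical solutions. The manifold attracts exponentially all finite energy weak solutions whose energy is below a prescribed level and whose total momentum lies in the corresponding region.
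\item The ergodic hypothesis fails. For $d=3$, the time averages diverge along \emph{every} weak solution with zero initial total momentum and energy below a prescribed level. So do the means $\frac1T\int_0^TM_t\nu\,\D t$ of every statistical solution starting from such data.
\item For $d=3$, the system has strange attractors and stationary statistical solutions of positive entropy.
\end{itemize}
\end{abstract}

\section{Introduction}

Statistical solutions, which go back to Foias and to Vishik and Fursikov (see \cite{FMRT}, \cite{VF}), are meant to describe fluids whose individual trajectories cannot be predicted. Fanelli and Feireisl \cite{FF} constructed them for the barotropic Navier--Stokes system as a family $\{M_t\}_{t\ge0}$ of Markov operators carried by the weak solutions of Lions \cite{L} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. What is measured in a turbulent flow, however, is a long time average. The theory assigns a value to it only under the \emph{ergodic hypothesis}, which asserts that the limits
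\begin{equation}\label{i0}
\lim_{T\to\infty}\frac1T\int_0^TF\big(\vr(t),\vm(t)\big)\,\D t,\qquad \lim_{T\to\infty}\frac1T\int_0^TM_t\nu\,\D t
\end{equation}
exist for continuous observables $F$ and bounded motions driven by time independent data.

The classical theory avoids the issue by means of generalized limits \cite{FMRT}. For compressible fluids, Fanelli, Feireisl and Hofmanov\'a \cite{FFH} proved that bounded trajectories generate stationary statistical solutions, and that time averages converge almost surely with respect to the latter; see also B\v rezina, Feireisl and Novotn\'y \cite{BFN}. This says nothing about a given initial state. Convergence for given data is known in regimes where the motion settles down: near equilibrium for small forces and no--slip walls (Valli \cite{V}), and for zero or potential forces (Peng, Shi and Wu \cite{PSW}, Song and Xiong \cite{SX}).

A companion question, raised by Ruelle and Takens \cite{RT}, is whether the equations of a viscous fluid have chaotic attractors. Prescribed dynamics have been realized in scalar parabolic equations by Pol\'a\v cik \cite{P}, in a Boussinesq model by Vakulenko \cite{Va}, and in the Euler equations on manifolds of high dimension by Tao \cite{Tao} and Torres de Lizaur \cite{TL}. The recent preprint \cite{O} encodes computation in the particle paths of a forced incompressible flow. For the compressible Navier--Stokes system we know of no proof of chaos and of no counterexample to \eqref{i0}.

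Our aim is to settle both questions in the periodic setting. The answer has three features:
\begin{itemize}
\item The viscosities and the pressure law are fixed in advance. Only the force is chosen, and it is a small trigonometric polynomial independent of time.
\item The conclusions hold for all finite energy weak solutions, with large data and vacuum allowed. Hence they do not depend on the selection that defines $M_t$.
\item The effect is due to compressibility. For the incompressible system, a small force of zero mean drives every solution to a steady state.
\end{itemize}

\subsection{Problem formulation}

Let $\T^d=(\R/2\pi\Z)^d$, $d=2,3$, and let $\av{\cdot}$ denote the mean value in $x\in\T^d$. The density $\vr$ and the velocity $\vu$ obey
\begin{equation}\label{i1}
\begin{split}
\partial_t\vr+\Div(\vr\vu)&=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\cL\vu+\vr\vg,
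\end{split}
\end{equation}
where $\vg=\vg(x)$, $\av\vg=0$, and
\[
\cL\vu=\Div\mathbb S(\Grad\vu),\qquad
\mathbb S(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac2d\Div\vu\,\mathbb I\Big)+\lambda\Div\vu\,\mathbb I,\qquad\mu>0,\ \lambda\ge0 .
\]
The conserved mass is normalized by $\av\vr=1$. The pressure and its potential are
\[
p(\vr)=\frac{c^2}{\gamma}\vr^\gamma,\qquad P(\vr)=\frac{p(\vr)}{\gamma-1},\qquad c>0,\ \gamma>\frac d2 .
\]
We write $\vm=\vr\vu$ and $\bar\mu=2\mu(1-\frac1d)+\lambda$. Then
\[
\Div\cL\vu=\bar\mu\Delta_x\Div\vu,\qquad\av{\mathbb S(\Grad\vu):\Grad\vu}\ge\mu\av{|\Grad\vu|^2}.
\]

\subsection{Mean velocity and reduced dynamics}

For $\vg=0$, every uniform motion $[\vr,\vu]=[1,a]$, $a\in\R^d$, is a steady state. A force $\vg=\ep\vf$ imprints on it a density ripple of size $\ep$, whose phase depends on $a$. The same force pulls on this ripple. As a result, the total momentum $a=\av\vm$ drifts:
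\[
\dot a=\av{\vr\vg}\approx\ep^2Q_{\vf}(a),
\]
where $Q_{\vf}$ is quadratic in $\vf$. A similar feedback drives the Malkus waterwheel \cite[Section 9.1]{St}.

The potential part of $\vf$ always acts as a drag, so the fields $Q_{\vf}$ only form a cone. The main observation is that near an irrational velocity this cone nevertheless contains every Taylor polynomial. The remaining tools are adapted from other contexts:
\begin{itemize}
\item the passage from jets to arbitrary vector fields follows the realization method of \cite{P};
\item the invariant manifold is obtained from energy estimates, as in Sacker \cite{S};
\item to attract weak solutions, we combine the relative energy of Feireisl, Jin and Novotn\'y \cite{FJN} with a corrector of the type used in \cite{PSW}.
\end{itemize}

Section \ref{M} recalls the weak formulation, and Section \ref{SM} states the results. The invariant manifold is built in Section \ref{IM}. Section \ref{RV} shows that its vector field can be prescribed, and Section \ref{AT} that it attracts weak solutions. The proofs are completed in Section \ref{PR}. Section \ref{C} discusses what remains open.

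\section{Weak solutions to the Navier--Stokes system}\label{M}

\subsection{Weak solutions, energy inequality}

The total energy is
\[
E(\vr,\vm)=\av{\frac{|\vm|^2}{2\vr}+P(\vr)},
\]
with the usual convex lower semicontinuous extension of the integrand to $\vr=0$.

\begin{Definition}[Finite energy weak solution]
A pair $[\vr,\vm]$ is a \emph{finite energy weak solution} of \eqref{i1} with data $[\vr_0,\vm_0]$ if the following holds for every $T>0$.
\begin{itemize}
\item \textbf{Regularity.} $0\le\vr\in C_{\rm weak}([0,T];L^\gamma)$, $\vm\in C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)})$, and $\vm=\vr\vu$ with $\vu\in L^2(0,T;H^1)$.
\item \textbf{Field equations.} The system \eqref{i1} and the equations
\begin{equation}\label{M1}
\partial_t\Theta(\vr)+\Div(\Theta(\vr)\vu)=\big(\Theta(\vr)-\vr\Theta'(\vr)\big)\Div\vu,\qquad\Theta'\in C_c[0,\infty),
\end{equation}
hold in distributions, with the initial values $\vr_0$, $\vm_0$, $\Theta(\vr_0)$.
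\item \textbf{Energy inequality.} $\frac{\D}{\D t}E+\av{\mathbb S(\Grad\vu):\Grad\vu}\le\av{\vm\cdot\vg}$ in distributions, and $E(0+)\le E(\vr_0,\vm_0)$.
\end{itemize}
\end{Definition}

Such solutions exist for all data of finite energy \cite{L}, \cite{FNP}. The existence theory has recently been extended below $\gamma=\frac32$ by Hong, Peng and Zhu \cite{HPZ} and Liu and Zhang \cite{LZ}. We do not consider that range here.

\subsection{Relative energy}

For $r>0$ and a vector field $\vU$, set $\vw=\vu-\vU$ and
\[
H(\vr|r)=P(\vr)-P'(r)(\vr-r)-P(r),\qquad
\cE(\vr,\vm|r,\vU)=\av{\tfrac12\vr|\vw|^2+H(\vr|r)} .
\]
Suppose that $r,\vU$ are $C^1$ in $(t,x)$, that $\vU$ is $C^2$ in $x$, and that
\begin{equation}\label{M2}
\partial_tr+\Div(r\vU)=e_1,\qquad
r(\partial_t\vU+\vU\cdot\Grad\vU)+\Grad p(r)=\cL\vU+r\vg+r\vc e_2 .
\end{equation}
The relative energy inequality of \cite{FJN} is obtained by adding to the energy inequality the momentum equation tested by $-\vU$ and the continuity equation tested by $\frac12|\vU|^2-P'(r)$. In view of \eqref{M2}, it reads
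\begin{equation}\label{M3}
\begin{split}
\frac{\D}{\D t}\cE+\av{\mathbb S(\Grad\vw):\Grad\vw}\le{}&-\av{\vr\vw\otimes\vw:\Grad\vU}-(\gamma-1)\av{H(\vr|r)\Div\vU}\\
&-\av{\frac{\vr-r}{r}\cL\vU\cdot\vw}-\av{\vr\vc e_2\cdot\vw}-\av{(\vr-r)P''(r)e_1}.
\end{split}
\end{equation}
It holds in distributions, and $\cE(0+)$ does not exceed the relative energy of the data.

\section{Main result}\label{SM}

\subsection{Data space}

Since the force is kept fixed, the data space is
\[
\mathcal D=\big\{[\vr_0,\vm_0]\ \big|\ \vr_0\ge0,\ \av{\vr_0}=1,\ E(\vr_0,\vm_0)<\infty\big\},
\]
with the topology of a Sobolev space of sufficiently negative order.

\subsection{Statistical solution}

A \emph{statistical solution} in the sense of \cite{FF} is generated by a Borel measurable selection of one finite energy weak solution for each datum; see also Basari\'c \cite{B}. For a probability measure $\nu$ on $\mathcal D$,
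\begin{equation}\label{S1}
M_t\nu=\int_{\mathcal D}\delta_{[\vr(t),\vm(t)]}\,\D\nu(\vr_0,\vm_0).
\end{equation}
We use no property of $M_t$ other than \eqref{S1}. As in \cite{FF}, the Bregman--Wasserstein distance $W_E(\nu_1,\nu_2)$ is the infimum of the expected value of $\cE(\vr,\vm|r,\vU)$ over all couplings in which $[\vr,\vm]$ has law $\nu_1$ and $[r,r\vU]$ has law $\nu_2$.

\subsection{Main result}

Let $B\subset\R^d$ be a bounded domain with smooth boundary. Let $X\in C^\infty(\R^d;\R^d)$ point strictly inward on $\partial B$, and let $a_0\in\R^d$. We assume one of the following:
\begin{itemize}
\item[\textbf{[H1]}] $a_0$ is not a real multiple of a vector of $\Z^d$;
\item[\textbf{[H2]}] $a_0=0$, and ${\rm div}\,X$ is a negative constant.
\end{itemize}
Hypothesis [H1] places no restriction on $X$ and allows $a_0$ to be arbitrarily small.

\begin{Theorem}[Realization of arbitrary dynamics]\label{T1}
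Assume {\rm[H1]} or {\rm[H2]}. Let a compact set $K\subset B$, an integer $k\ge1$, and numbers $\overline E,\eta>0$ be given. Then there exist
\begin{itemize}
\item a trigonometric polynomial $\vg$ with $\av\vg=0$ and $\|\vg\|_{C^k}<\eta$,
\item numbers $\delta,\tau\in(0,\eta)$ and $\kappa,C>0$,
\item a vector field $\widetilde X$, strictly inward on $\partial B$, with $\|\widetilde X-X\|_{C^k(\overline B)}<\eta$,
\item functions $r_b(x)>0$, $\vU_b(x)$ of class $C^{k+2}$ in $(b,x)\in\overline B\times\T^d$, with $\av{r_b}=1$ and $\av{r_b\vU_b}=a_0+\delta b$,
\end{itemize}
with the following properties.
\begin{enumerate}
\item \textbf{Invariance.} If $b:[0,\infty)\to\overline B$ solves
\begin{equation}\label{S2}
\dot b=\tau\widetilde X(b),
\end{equation}
then $[r_{b(t)},\vU_{b(t)}]$ is a classical solution of \eqref{i1}. It is the only finite energy weak solution with its data.
\item \textbf{Attraction.} Let $[\vr,\vm]$ be any finite energy weak solution with data in
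\[
\mathcal D_*=\big\{[\vr_0,\vm_0]\in\mathcal D\ \big|\ E(\vr_0,\vm_0)\le\overline E,\ \av{\vm_0}\in a_0+\delta K\big\}.
\]
There is a solution $b$ of \eqref{S2} such that $|a_0+\delta b(0)-\av{\vm_0}|<\eta\delta$ and
\begin{equation}\label{S3}
\cE\big(\vr(t),\vm(t)\,\big|\,r_{b(t)},\vU_{b(t)}\big)+\big|\av{\vm(t)}-a_0-\delta b(t)\big|^2\le Ce^{-\kappa t}\quad\text{for all }t\ge0 .
\end{equation}
\item \textbf{Statistical solutions.} For any statistical solution and any $\nu$ concentrated on $\mathcal D_*$, there is a measure $\widetilde\nu$ on the manifold $\{[r_b,r_b\vU_b]\}_{b\in\overline B}$ with
\[
W_E(M_t\nu,M_t\widetilde\nu)\le Ce^{-\kappa t}.
\]
\item \textbf{Parameters.} Let $X$ depend affinely on a parameter in a compact cube, with the hypotheses satisfied throughout and, in case {\rm[H2]}, with fixed divergence. Then $\delta,\tau,\kappa,C$ can be taken independent of the parameter, and $\widetilde X\in C^k(\overline B)$ depends continuously on it.
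\end{enumerate}
\end{Theorem}

\begin{Theorem}[Failure of the ergodic hypothesis]\label{T2}
Let $\overline E,\eta>0$ and $k\ge1$. Let $a_0=0$ if $d=3$, and let $a_0$ satisfy {\rm[H1]} if $d=2$. There exist a trigonometric polynomial $\vg$ with $\av\vg=0$ and $\|\vg\|_{C^k}<\eta$, a neighborhood $\mathcal N$ of $a_0$, times $T_n\to\infty$, and numbers $m_-<m_+$, with the following property. Every finite energy weak solution with data in $\mathcal D$ satisfying
\begin{equation}\label{S4}
E(\vr_0,\vm_0)\le\overline E,\qquad\av{\vm_0}\in\mathcal N
\end{equation}
has energy bounded uniformly in time and in the data, and
\begin{equation}\label{S5}
\frac1{T_n}\int_0^{T_n}\av{m_1}\D t\ \ge\ m_+\ \text{ for even }n,\qquad
\frac1{T_n}\int_0^{T_n}\av{m_1}\D t\ \le\ m_-\ \text{ for odd }n .
\end{equation}
Consequently, for every statistical solution and every $\nu$ concentrated on the set \eqref{S4}, the means $\frac1T\int_0^TM_t\nu\,\D t$ have no narrow limit as $T\to\infty$.
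\end{Theorem}

\begin{Remark}
For $d=3$ and $\overline E\ge P(1)$, the theorem applies to a homogeneous fluid that starts from rest. It also shows that the stationary statistics produced by a generalized limit depend on the choice of that limit. There is no conflict with the almost sure statements of \cite{FFH}: by Birkhoff's theorem, these trajectories are negligible for every stationary process.
\end{Remark}

\begin{Corollary}[Strange attractors]\label{T3}
Let $d=3$, $\overline E>P(1)$, $\eta>0$ and $k\ge1$. For some trigonometric polynomial $\vg$ with $\av\vg=0$ and $\|\vg\|_{C^k}<\eta$, the system \eqref{i1} has a compact invariant set of classical solutions on which the flow is conjugate to a hyperbolic attractor of positive topological entropy. This set attracts every finite energy weak solution with initial energy at most $\overline E$ and initial total momentum in some open ball contained in $\{|a|<\eta\}$. It carries stationary statistical solutions of positive entropy.
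\end{Corollary}

\section{Invariant manifold of classical solutions}\label{IM}

We treat the mean velocity as an additional space variable. Let $\mathcal B=\{|a-a_0|\le1\}$, and fix a smooth $2\pi$-periodic field $A$ on $\R^d$ with $A(a)=a$ on $\mathcal B$. In this section, functions depend on $(a,x)\in\T^{2d}$ and $\|\cdot\|_s$ is the norm of $H^s(\T^{2d})$. The bracket $\av\cdot$ is still the mean in $x$. We set
\[
\|[\sigma,\vv]\|_{\mathcal X^s}=\|\sigma\|_s+\|\vv\|_s+\|\Grad\vv\|_s,\qquad
\|[F,\vc G]\|_{\mathcal Y^s}=\|F\|_s+\|(1-\Delta_x)^{-1/2}\vc G\|_s ,
\]
and $\cA h=\Grad\Delta_x^{-1}(h-\av h)$.

For an integer $s>d+1$, the space $H^s$ is an algebra contained in $C^1$, and
\begin{equation}\label{I1}
\|[\partial^\alpha,h_1]\partial h_2\|_0+\|(1-\Delta_x)^{-1/2}(h_1\Grad h_2)\|_s\le C\|h_1\|_s\|h_2\|_s,\qquad|\alpha|\le s .
\end{equation}
The first bound is the standard commutator estimate. The second follows from the first and the identity $h_1\Grad\partial^\alpha h_2=\Grad(h_1\partial^\alpha h_2)-\partial^\alpha h_2\,\Grad h_1$.

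\subsection{A linear problem}

\begin{Lemma}\label{L1}
Let $s>d+1$ be an integer. There are $\eta_0,C>0$ with the following property. Let
\[
D=Y\cdot\nabla_a+(A+\overline\vv)\cdot\Grad,\qquad Y=Y(a),\qquad\|Y\|_s+\|\overline\vv\|_s\le\eta_0 .
\]
Then, for every $[F,\vc G]\in\mathcal Y^s$, the system
\begin{equation}\label{I2}
D\sigma+\Div\vv+\av\sigma=F,\qquad D\vv+c^2\Grad\sigma-\cL\vv+\av\vv=\vc G
\end{equation}
has a unique solution in $\mathcal X^s$, and $\|[\sigma,\vv]\|_{\mathcal X^s}\le C\|[F,\vc G]\|_{\mathcal Y^s}$.
\end{Lemma}

\begin{proof}
We begin with an estimate at level $s=0$. Put
\[
N=\|[\sigma,\vv]\|_{\mathcal X^0},\qquad V=\|\vv\|_0+\|\Grad\vv\|_0,\qquad R=\|[F,\vc G]\|_{\mathcal Y^0}.
\]
The divergence of $D$ in $(a,x)$ is $O(\eta_0)$. Multiplying \eqref{I2} by $[c^2\sigma,\vv]$ and using Poincar\'e's inequality in $x$, we get
\begin{equation}\label{I3}
\|\av\sigma\|_0^2+V^2\le C\eta_0N^2+CNR .
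\end{equation}
Multiplying the second equation by $\cA\sigma$ gives
\[
c^2\|\sigma-\av\sigma\|_0^2=\int(D\vv-\cL\vv-\vc G)\cdot\cA\sigma .
\]
All terms on the right are bounded by $C(V+R)N$, except possibly
\[
\int(Y\cdot\nabla_a\vv)\cdot\cA\sigma=-\int\vv\cdot\cA(Y\cdot\nabla_a\sigma)-\int({\rm div}_aY)\,\vv\cdot\cA\sigma .
\]
Here we used that $Y$ is independent of $x$. By the first equation,
\[
Y\cdot\nabla_a\sigma=F-\Div\vv-\av\sigma-\Div\big((A+\overline\vv)\sigma\big)+\sigma\Div\overline\vv ,
\]
so $\|\cA(Y\cdot\nabla_a\sigma)\|_0\le C(N+R)$. Hence $\|\sigma-\av\sigma\|_0^2\le C(V+R)N$. Together with \eqref{I3} and Young's inequality, this yields $N\le CR$ for small $\eta_0$. Uniqueness follows.

Now apply $\partial^\alpha$, $|\alpha|\le s$, to \eqref{I2}. By \eqref{I1}, the commutators with $Y\cdot\nabla_a+\overline\vv\cdot\Grad$ are bounded in $L^2$ by $C\eta_0\|[\sigma,\vv]\|_{\mathcal X^s}$. The commutator with $A\cdot\Grad$ contains derivatives of order at most $s$, with fewer differentiations in $a$ than $\partial^\alpha$. Let $N_j$ be the sum of the $\mathcal X^0$ norms of the derivatives of order at most $s$ with exactly $j$ differentiations in $a$. Then
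\[
N_j\le C\Big(\|[F,\vc G]\|_{\mathcal Y^s}+\eta_0\|[\sigma,\vv]\|_{\mathcal X^s}+\sum_{j'<j}N_{j'}\Big).
\]
Induction on $j$ gives the asserted bound, once $\eta_0$ is small.

Finally, truncation of Fourier series in $(a,x)$ is an orthogonal projection commuting with derivatives, $\av\cdot$ and $\cA$. All the above estimates therefore hold for the Galerkin approximations of \eqref{I2}. These finite dimensional systems are injective, hence solvable, and a weak limit of their solutions solves \eqref{I2}.
\end{proof}

\subsection{The nonlinear problem}

Fix a set $\Z^d_+$ containing exactly one vector of each pair $\pm\xi\in\Z^d\setminus\{0\}$. A real trigonometric polynomial of zero mean is a finite sum $\vf=\sum_{\xi\in\Z^d_+}2\,{\rm Re}(\vf_\xi e^{\I\xi\cdot x})$. The dot denotes the bilinear product on $\mathbb C^d$. We define
\begin{equation}\label{I4}
Q_{\vf}(a)=\sum_{\xi\in\Z^d_+}\frac2{|\xi|^2}\,{\rm Im}\Big(\varphi_\xi(a\cdot\xi)\,(\xi\cdot\vf_\xi)\,\overline{\vf_\xi}\Big),\qquad
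\varphi_\xi(t)=\frac1{c^2+\I\bar\mu t-t^2/|\xi|^2}.
\end{equation}
The denominator does not vanish for real $t$.

\begin{Proposition}[Invariant manifold]\label{P1}
Let $k\ge1$, and let $\vf$ range over a compact subset of a finite dimensional space of trigonometric polynomials of zero mean. For all small $\ep>0$ there are $\sigma,\vv\in C^{k+2}(\T^{2d})$ such that
\[
r=1+\sigma,\qquad\vU=A+\vv,\qquad Y=\ep\av{r\vf}
\]
satisfy, for $a\in\mathcal B$,
\begin{equation}\label{I5}
\begin{gathered}
Y\cdot\nabla_ar+\Div(r\vU)=0,\qquad\av r=1,\qquad\av{r\vU}=a,\\
r\big(Y\cdot\nabla_a\vU+\vU\cdot\Grad\vU\big)+\Grad p(r)=\cL\vU+\ep r\vf .
\end{gathered}
\end{equation}
Moreover, uniformly in $\vf$,
\begin{equation}\label{I6}
\|[\sigma,\vv]\|_{C^{k+2}}\le C\ep,\qquad\|Y\|_{C^1(\T^d)}\le C\ep^2,\qquad\|Y-\ep^2Q_{\vf}\|_{C^k(\mathcal B)}\le C\ep^3,
\end{equation}
and $Y\in C^k$ depends continuously on $\vf$.
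\end{Proposition}

\begin{proof}
Take $s=d+k+3$. Given $\overline W=[\overline\sigma,\overline\vv]$, let $W=[\sigma,\vv]$ solve \eqref{I2} with
\begin{gather*}
Y=\ep\av{\overline\sigma\vf},\qquad F=-\overline\sigma\,\Div\overline\vv,\\
\vc G=\ep\vf-Y-\big(P''(1+\overline\sigma)-c^2\big)\Grad\overline\sigma-\frac{\overline\sigma}{1+\overline\sigma}\cL\overline\vv-\av{\overline\sigma\,\overline\vv}.
\end{gather*}
Note that $P''(1)=c^2$. By \eqref{I1}, on the ball $\|\overline W\|_{\mathcal X^s}\le C_0\ep$ the pair $[F,\vc G-\ep\vf]$ is $O(\ep^2)$ in $\mathcal Y^s$. As a map from $\mathcal X^{s-1}$ to $\mathcal Y^{s-1}$, it has Lipschitz constant $O(\ep)$. Thus $\overline W\mapsto W$ preserves the ball if $C_0$ is large and $\ep$ is small.

For two inputs, the difference of the operators $D$ contributes the term $(D_1-D_2)W_2$. Its $H^{s-1}$ norm is at most $C\ep\|\overline W_1-\overline W_2\|_{s-1}$. By Lemma \ref{L1} with $s-1$, the map is a contraction for the $\mathcal X^{s-1}$ metric, in which the ball is complete. Its fixed point $W$ depends continuously on $\vf$ in $\mathcal X^{s-1}$ and satisfies the first two bounds in \eqref{I6}.

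At the fixed point, the equations read
\begin{gather*}
Y\cdot\nabla_ar+\Div(r\vU)+\av\sigma=0,\\
r\big(Y\cdot\nabla_a\vv+\vU\cdot\Grad\vv+Y\big)+\Grad p(r)-\cL\vv+r\av{r\vv}=\ep r\vf .
\end{gather*}
The mean of the first equation is $Y\cdot\nabla_a\av\sigma+\av\sigma=0$. Evaluating it at the extrema of $\av\sigma$ gives $\av\sigma=0$. The mean of the second equation is then $Y\cdot\nabla_a\av{r\vv}+\av{r\vv}=0$, so $\av{r\vv}=0$ as well. Since $Y\cdot\nabla_aA=Y$ on $\mathcal B$, we obtain \eqref{I5}.

Let $W^1=[\sigma^1,\vv^1]$ solve \eqref{I2} with $D=A\cdot\Grad$ and $[F,\vc G]=[0,\vf]$. Then $W-\ep W^1$ solves the same system with a right-hand side of size $O(\ep^2)$ in $\mathcal Y^{s-1}$. Hence $Y=\ep^2\av{\sigma^1\vf}+O(\ep^3)$ in $C^k$. For $a\in\mathcal B$, $\xi\neq0$ and $t=a\cdot\xi$, the Fourier coefficients of $W^1$ in $x$ satisfy
\[
\xi\cdot\vv^1_\xi=-t\sigma^1_\xi,\qquad(\I t+\bar\mu|\xi|^2)\,\xi\cdot\vv^1_\xi+\I c^2|\xi|^2\sigma^1_\xi=\xi\cdot\vf_\xi .
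\]
Thus $\sigma^1_\xi=-\I|\xi|^{-2}\varphi_\xi(t)\,\xi\cdot\vf_\xi$, and Parseval's identity gives $\av{\sigma^1\vf}=Q_{\vf}$.
\end{proof}

\section{Realization of vector fields}\label{RV}

\subsection{The cone of reduced fields}

Let $\mathcal C$ be the convex cone of finite sums
\begin{equation}\label{R1}
Q(a)=\sum_\xi{\rm Im}\big(\varphi_\xi(a\cdot\xi)\,z_\xi\big),\qquad z_\xi\in\mathbb C^d,\quad z_\xi\cdot\xi\in(0,\infty).
\end{equation}
The substitution $(\xi,z_\xi)\mapsto(-\xi,-\overline{z_\xi})$ leaves each term unchanged. We may therefore let $\xi$ run over either $\Z^d\setminus\{0\}$ or $\Z^d_+$. With the latter choice, $Q=Q_{\vf}$ for
\begin{equation}\label{R2}
\vf_\xi=\frac{|\xi|}{\sqrt{2\,z_\xi\cdot\xi}}\ \overline{z_\xi}.
\end{equation}
Let $\mathcal V$ be the linear space of the sums \eqref{R1} in which $z_\xi\cdot\xi=0$ instead. Its elements are solenoidal. We write $J^mQ$ for the Taylor polynomial of degree $m$ of $Q$ at $a_0$.

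\begin{Lemma}\label{L2}
Let $m\ge1$.
\begin{itemize}
\item If $a_0$ satisfies {\rm[H1]}, then $J^m\mathcal C$ contains every polynomial vector field of degree at most $m$.
\item If $a_0=0$, then $J^m\mathcal V$ contains every solenoidal polynomial vector field of degree at most $m$.
\end{itemize}
\end{Lemma}

\begin{proof}
A linear functional on jets has the form $Q\mapsto(\Pi(\partial)\cdot Q)(a_0)$, where $\Pi=\sum_{j\le m}\Pi^j$ is a real polynomial vector field with homogeneous parts $\Pi^j$. Its value on one term of \eqref{R1} is ${\rm Im}(\Gamma(\xi)\cdot z_\xi)$, where
\[
\Gamma(\xi)=\sum_j\Pi^j(\xi)\,\varphi_\xi^{(j)}(a_0\cdot\xi).
\]
As $|\xi|\to\infty$, the functions $\varphi_\xi$ converge locally uniformly on $\R$, with all derivatives, to
\[
\varphi(t)=(c^2+\I\bar\mu t)^{-1}.
\]

\emph{Step 1: separation.} Suppose that the first assertion fails. A proper convex cone in a finite dimensional space lies in a half-space, so some $\Pi\ne0$ defines a functional that is nonnegative on $\mathcal C$. Taking $z_\xi=\xi+z$, with $z$ arbitrary subject to $z\cdot\xi=0$, we find
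\begin{equation}\label{R3}
\Gamma(\xi)\in\mathbb C\,\xi,\qquad{\rm Im}\big(\Gamma(\xi)\cdot\xi\big)\ge0\qquad\text{for all }\xi\in\Z^d\setminus\{0\}.
\end{equation}

\emph{Step 2: nearly resonant frequencies.} For any unit vector $\omega\perp a_0$ and any $t\in\R$, there are $\xi_n\in\Z^d$ with
\begin{equation}\label{R4}
|\xi_n|\to\infty,\qquad\xi_n/|\xi_n|\to\omega,\qquad a_0\cdot\xi_n\to t .
\end{equation}
Indeed, $a_0\cdot\Z^d$ is dense in $\R$ by [H1]. If $\xi'$ is a lattice point nearest to $R\omega$, then $a_0\cdot\xi'$ is bounded independently of $R$. Hence, for each $n$, we can achieve $|a_0\cdot(\xi'+\xi'')-t|<1/n$ with $\xi''$ in a finite subset of $\Z^d$ that does not depend on $R$. It remains to take $R=R_n$ large enough.

\emph{Step 3: the limit.} Write $\xi=\zeta+ta_0/|a_0|^2$ with $\zeta\perp a_0$. Expand
\[
\Pi(\xi)=\sum_{l,j}t^j\,\Pi^{l,j}(\zeta),
\]
where $\Pi^{l,j}$ is homogeneous of degree $l$ on $a_0^\perp$. Let $l$ be the largest degree that occurs. Divide \eqref{R3} by the appropriate powers of $|\xi_n|$ and pass to the limit along \eqref{R4}. The function
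\[
\Gamma_\infty(t)=\sum_j\Pi^{l,j}(\omega)\,t^j\varphi^{(l+j)}(t)
\]
then satisfies $\Gamma_\infty(t)\in\mathbb C\,\omega$ and ${\rm Im}(\Gamma_\infty(t)\cdot\omega)\ge0$ for all real $t$.

The rational function $\psi=\Gamma_\infty\cdot\omega$ is $O(|t|^{-l-1})$ at infinity, and its only possible pole is $\I c^2/\bar\mu$. If $l\ge1$, closing the contour in the lower half-plane gives $\int_\R\psi=0$, so ${\rm Im}\,\psi=0$ on $\R$. If $l=0$, then $\Gamma_\infty$ does not depend on $\omega$, and we reach the same conclusion by using both $\omega$ and $-\omega$.

The poles of a rational function that is real on $\R$ are symmetric about $\R$. Hence $\psi=0$, and so $\Gamma_\infty=0$. The functions $t^j\varphi^{(l+j)}$ have poles of different orders and are thus linearly independent. It follows that $\Pi^{l,j}(\omega)=0$ for all $j$ and $\omega$. This contradicts the choice of $l$ and proves the first assertion.

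\emph{Step 4: the case $a_0=0$.} Suppose that $\Pi$ annihilates $\mathcal V$. Then $\Gamma(n\xi)\wedge\xi=0$ for $\xi\in\Z^d\setminus\{0\}$ and $n\ge1$, that is,
\[
\sum_jn^j\varphi^{(j)}_{n\xi}(0)\,\Pi^j(\xi)\wedge\xi=0 .
\]
Since $\varphi^{(j)}(0)\ne0$, letting $n\to\infty$ gives $\Pi^j(\xi)\wedge\xi=0$ by descending induction on $j$. This polynomial identity extends from $\Z^d$ to $\R^d$, so $\Pi(\xi)=q(\xi)\xi$ for a polynomial $q$. The functional is therefore $q(\partial)\,{\rm div}\,Q(0)$, and it annihilates all solenoidal fields.
\end{proof}

\subsection{Rescaling}

\begin{Proposition}\label{P2}
Assume {\rm[H1]} or {\rm[H2]}, and let $k\ge1$, $\eta>0$. There is $m\ge1$ such that, for every small $\delta>0$, some trigonometric polynomial $\vf$ of zero mean satisfies
\[
\big\|\delta^{-m}Q_{\vf}(a_0+\delta\,\cdot)-X\big\|_{C^k(\overline B)}<\eta/2 .
\]
For an affine family as in Theorem \ref{T1}, $\vf$ has a fixed finite set of frequencies and depends continuously on the parameter.
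\end{Proposition}

\begin{proof}
Approximate $X$ within $\eta/4$ in $C^k(\overline B)$ by a polynomial field $X_0$ of degree at most $m$. In case [H2] we can keep ${\rm div}\,X_0={\rm div}\,X$. Indeed, $X$ is the sum of a linear field and the divergence of a smooth antisymmetric matrix, whose entries we approximate. For an affine family, we approximate its finitely many coefficients.

The polynomial $\delta^mX_0((a-a_0)/\delta)$ has coefficients bounded uniformly in $\delta\le1$. We shall find $Q\in\mathcal C$, affine in the parameter, such that
\begin{equation}\label{R5}
Q(a_0+\delta b)=\delta^mX_0(b)+O(\delta^{m+1})\quad\text{in }C^k(\overline B).
\end{equation}
Then \eqref{R2} provides $\vf$.

In case [H1], take a basis $\{\pi_j\}$ of the polynomial fields of degree at most $m$. By Lemma \ref{L2}, there are $Q_j^\pm\in\mathcal C$ with $J^mQ^\pm_j=\pm\pi_j$. Write $\delta^mX_0((a-a_0)/\delta)=\sum y_j\pi_j$, where $|y_j|<N$ with $N$ independent of $\delta$. Put
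\[
Q=\sum_j\big((N+y_j)Q_j^++NQ_j^-\big).
\]
Taylor's formula gives \eqref{R5}.

In case [H2], choose a finite set $\Xi\subset\Z^d_+$ such that the elements of $\mathcal V$ with frequencies in $\Xi$ already produce all solenoidal jets. Fix a linear right inverse of $J^m$ with values among these elements. For $\theta>0$, let
\[
Q^0(a)=\theta\sum_{\xi\in\Xi}{\rm Im}\,\varphi_\xi(a\cdot\xi)\,\xi=La+O(|a|^3),\qquad
L=-\frac{\theta\bar\mu}{c^4}\sum_{\xi\in\Xi}\xi\otimes\xi .
\]
Choose $\theta$ so that ${\rm tr}\,L={\rm div}\,X_0$. Then $X_0-L$ is solenoidal, and the right inverse yields $Q^1\in\mathcal V$ with $J^mQ^1=\delta^m(X_0-L)(a/\delta)$. The field $Q=\delta^{m-1}Q^0+Q^1$ belongs to $\mathcal C$ and satisfies \eqref{R5}.
\end{proof}

\section{Attraction of weak solutions}\label{AT}

Let $r,\vU,Y$ be given by Proposition \ref{P1}, and let $[\vr,\vm]$ be a finite energy weak solution with data in $\mathcal D$ and force $\vg=\ep\vf$. Its total momentum $a(t)=\av{\vm(t)}$ is of class $C^1$, since $\dot a=\ep\av{\vr\vf}$. While $a(t)\in\mathcal B$, we compare the solution with the point of the manifold that has the same momentum. Thus $r,\vU,\sigma,\vv$ are evaluated at $(a(t),x)$ below, and
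\begin{equation}\label{A1}
\dot a=Y(a)+z,\qquad z=\ep\av{(\vr-r)\vf}.
\end{equation}

\begin{Proposition}[Exponential attraction]\label{P3}
Given $\overline E$, there are $\kappa,C>0$ such that the following holds for all small $\ep$, uniformly in $\vf$. If $E(\vr_0,\vm_0)\le\overline E$ and $a(t)\in\mathcal B$ on $[0,T]$, then $\cE=\cE(\vr,\vm|r,\vU)$ satisfies
\begin{equation}\label{A2}
\cE(t)\le3\,\cE(0)\,e^{-2\kappa t},\qquad|z(t)|\le C\ep\,\cE(t)^{1/2}\qquad\text{for }0\le t\le T .
\end{equation}
\end{Proposition}

\begin{proof}
We may assume $\frac12\le r\le\frac32$. Then $\cE(0)\le E_1$ for a constant $E_1$ independent of $\ep$. Choose $\Lambda\ge\overline E$ such that $\cE\le3E_1$ implies $E\le\Lambda$. We first prove \eqref{A2} on any interval $[0,T']\subset[0,T]$ on which $E\le2\Lambda$. The constants may depend on $\Lambda$, but not on $\ep$ or $T'$.

\emph{Step 1: basic bounds.} Set
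\[
\vw=\vu-\vU,\qquad\cH=\av{H(\vr|r)},\qquad\gamma_0=\min\{\gamma,2\},\qquad q=\frac{2\gamma_0}{\gamma_0-1}.
\]
Since $\gamma_0>\frac d2$, the space $H^1$ embeds in $L^{q_1}$ for some $q_1>q$. The function $H(\vr|r)$ is comparable to $(\vr-r)^2$ for $\vr\le2$, and to $\vr^\gamma$ for $\vr\ge2$. As $\cH\le C$, it follows that
\begin{equation}\label{A3}
\|\vr-r\|_{L^{\gamma_0}}^2+|\{\vr\ge2\}|\le C\cH,\qquad\|\vr\vw\|_{L^{q'}}\le C\|\vw\|_{H^1},\qquad\cE\le C\|\vw\|_{H^1}^2+\cH .
\end{equation}
In particular, $|z|\le C\ep\cH^{1/2}$. By \eqref{I5} and \eqref{A1}, the pair $[r,\vU]$ satisfies \eqref{M2} with
\[
e_1=z\cdot\nabla_a\sigma,\qquad\vc e_2=z+z\cdot\nabla_a\vv,\qquad|e_1|+|\vc e_2|\le C\ep\cH^{1/2}.
\]
The two momenta agree, so $\av{\vr\vw}=\av{(r-\vr)\vv}$. Writing $\av\vw=\av{\vr\vw}-\av{\vr(\vw-\av\vw)}$, we obtain
\[
\|\vw\|_{H^1}^2\le C\|\Grad\vw\|_{L^2}^2+C\ep^2\cH .
\]
The first and second $x$-derivatives of $r$ and $\vU$ are $O(\ep)$. Thus \eqref{M3} gives, for small $\ep$ and some $c_1>0$,
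\begin{equation}\label{A4}
\frac{\D}{\D t}\cE+c_1\|\vw\|^2_{H^1}\le C\ep\cH .
\end{equation}

\emph{Step 2: the corrector.} Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(\vr)=\vr$ on $[0,2]$ and $\Theta$ constant on $[3,\infty)$. Put
\[
h=\Theta(\vr)-r,\qquad\bfphi=\cA h,\qquad\mathcal K=\av{\vr\vw\cdot\bfphi}.
\]
Then $|h|\le C$ and $\|h\|_{L^2}+\|\bfphi\|_{H^1}\le C\cH^{1/2}$. Moreover, $\Grad\bfphi$ is bounded in every $L^{q_2}$, $q_2<\infty$. H\"older's inequality gives $|\mathcal K|\le C\cE$. From \eqref{i1}, \eqref{M1} and \eqref{M2},
\begin{gather*}
\partial_t(\vr\vw)+\Div(\vr\vw\otimes\vu)+\Grad\big(p(\vr)-p(r)\big)-\cL\vw=\vc R,\\
\vc R=-\vr\vw\cdot\Grad\vU-\frac{\vr-r}r\big(\cL\vU-\Grad p(r)\big)-\vr\vc e_2,\\
\partial_th+\Div(h\vu+r\vw)=\big(\Theta(\vr)-\vr\Theta'(\vr)\big)\Div\vu-e_1 .
\end{gather*}
Testing the first equation by $\bfphi$, we get
\begin{equation}\label{A5}
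\frac{\D}{\D t}\mathcal K=\av{\big(p(\vr)-p(r)\big)(h-\av h)}-\av{\mathbb S(\Grad\vw):\Grad\bfphi}+\av{\vc R\cdot\bfphi}+\av{\vr\vw\cdot(\partial_t\bfphi+\vu\cdot\Grad\bfphi)} .
\end{equation}
To justify this, mollify $\bfphi$ in $x$. The pressure term passes to the limit because $h$ is bounded, and the other terms do so by the integrability established next.

\emph{Step 3: estimate of \eqref{A5}.} Pointwise, $(p(\vr)-p(r))h\ge c_2H(\vr|r)$ with $c_2>0$. Also $\av h=\av{\Theta(\vr)-\vr}\le0$. By convexity of $p$ and $\av{\vr-r}=0$,
\[
\av{p(\vr)-p(r)}\ge\av{\big(p'(r)-p'(1)\big)(\vr-r)}\ge-C\ep\cH^{1/2}.
\]
Hence the first term in \eqref{A5} is at least $(c_2-C\ep)\cH$.

The second term is bounded by $C\|\vw\|_{H^1}\cH^{1/2}$. For the third, \eqref{A3} gives
\[
\|\vc R\|_{L^{q'}}\le C\ep\big(\|\vw\|_{H^1}+\cH^{1/2}\big),\qquad\|\bfphi\|_{L^q}\le C\cH^{1/2}.
\]

In the last term, write $\vu=a+\vv+\vw$. The constant $a$ cancels, since $a\cdot\Grad\bfphi=\cA\,\Div(ha)$. We are left with $\partial_t\bfphi+\vu\cdot\Grad\bfphi=I_1+I_2+I_3$, where
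\begin{gather*}
I_1=\vw\cdot\Grad\bfphi-\cA\,\Div(\Theta(\vr)\vw),\qquad
I_2=\cA\big[(\Theta(\vr)-\vr\Theta'(\vr))\Div\vu-e_1\big],\\
I_3=\vv\cdot\Grad\bfphi-\cA\,\Div(h\vv).
\end{gather*}
The factor $\Theta-\vr\Theta'$ is bounded and supported in $\{\vr\ge2\}$. The Calder\'on--Zygmund and Sobolev inequalities therefore give
\[
\|I_1\|_{L^q}+\|I_2\|_{L^q}\le C\big(\|\vw\|_{H^1}+\ep\cH^{1/2}\big),\qquad\|I_3\|_{L^2}\le C\ep\cH^{1/2},\qquad\|I_3\|_{L^q}\le C\ep .
\]
We pair $I_1$ and $I_2$ with $\vr\vw\in L^{q'}$. For $I_3$, we split $\vr=r+(\vr-r)$:
\[
|\av{\vr\vw\cdot I_3}|\le C\|\vw\|_{L^2}\|I_3\|_{L^2}+C\|\vr-r\|_{L^{\gamma_0}}\|\vw\|_{L^q}\|I_3\|_{L^q}\le C\ep\|\vw\|_{H^1}\cH^{1/2}.
\]
Altogether, for small $\ep$,
\begin{equation}\label{A6}
\frac{\D}{\D t}\mathcal K\ge\frac{c_2}2\cH-C\|\vw\|^2_{H^1}.
\end{equation}

\emph{Step 4: conclusion.} Fix $\alpha>0$ so small that $\alpha|\mathcal K|\le\frac12\cE$ and $\alpha C\le c_1/2$, with $C$ from \eqref{A6}. For small $\ep$, the inequalities \eqref{A3}, \eqref{A4}, \eqref{A6} yield
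\[
\frac{\D}{\D t}(\cE-\alpha\mathcal K)\le-\frac{c_1}2\|\vw\|_{H^1}^2-\frac{\alpha c_2}4\cH\le-2\kappa(\cE-\alpha\mathcal K)
\]
for some $\kappa>0$ independent of $\ep$. This proves \eqref{A2} for a.a.\ $t\le T'$, and for all $t\le T'$ by weak lower semicontinuity. In particular, $E\le\Lambda$ on $[0,T']$.

The energy inequality gives $E(t)^{1/2}\le E(t_0)^{1/2}+C\ep(t-t_0)$ for $t\ge t_0$ and a.a.\ $t_0$, including $t_0=0$. For small $\ep$, the bound $E\le2\Lambda$ thus holds on $[0,1]$, and it extends from $[0,T']$ to $[0,T'+1]$. By induction, we may take $T'=T$.
\end{proof}

\section{Statistical solutions -- proof of the main results}\label{PR}

\subsection{Proof of Theorem \ref{T1}}

Decrease $\eta$ so that $\eta<{\rm dist}(K,\partial B)$ and every field within $\eta$ of $X$ is strictly inward on $\partial B$. Increase $\overline E$ so that it exceeds $P(1)+(|a_0|+1)^2$. Take $m$, $\delta<\eta$ and $\vf$ from Proposition \ref{P2}, with $a_0+\delta\overline B$ in the interior of $\mathcal B$. Apply Proposition \ref{P1} and set
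\[
\vg=\ep\vf,\qquad\tau=\ep^2\delta^{m-1},\qquad\widetilde X(b)=\frac{Y(a_0+\delta b)}{\ep^2\delta^m},\qquad[r_b,\vU_b]=[r,\vU](a_0+\delta b,\cdot).
\]
The number $\ep$ is chosen last. For small $\ep$, the required bounds on $\vg$, $\tau$ and $\widetilde X$ follow from \eqref{I6}. Assertion 4 follows from the continuity and uniformity statements in Propositions \ref{P1}, \ref{P2} and \ref{P3}.

In the variable $a=a_0+\delta b$, equation \eqref{S2} reads $\dot a=Y(a)$. By \eqref{I5}, its solutions give classical solutions of \eqref{i1}. A weak solution with the same data has $\cE(0)=0$, hence $\cE=0$ and $z=0$ by \eqref{A2}. This proves assertion 1.

Let $\Phi_t$ be the flow of the periodic field $Y$ on $\R^d$. By \eqref{I6}, $|\nabla\Phi_t|\le e^{\kappa|t|/4}$ for small $\ep$. The set $a_0+\delta B$ is forward invariant. For a weak solution with data in $\mathcal D_*$, put $a^t=\Phi_{-t}(a(t))$. As long as $a(t)\in\mathcal B$, relations \eqref{A1} and \eqref{A2} give
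\[
\Big|\frac{\D}{\D t}a^t\Big|=\big|\nabla\Phi_{-t}(a(t))\,z(t)\big|\le C\ep\,e^{-3\kappa t/4}.
\]
For small $\ep$ we get $|a^t-a(0)|<\eta\delta/2$. Thus $a^t$ lies in $a_0+\delta B$, and so does $a(t)=\Phi_t(a^t)$. Consequently, $a(t)$ never leaves $\mathcal B$, the limit $a^\infty=\lim a^t$ exists, and
\[
|a(t)-\Phi_t(a^\infty)|\le e^{\kappa t/4}|a^t-a^\infty|\le C\ep\,e^{-\kappa t/2}.
\]
Define $b(t)$ by $a_0+\delta b(t)=\Phi_t(a^\infty)$. Since $r$ and $\vU$ are Lipschitz in $a$,
\[
\cE(\vr,\vm|r_{b(t)},\vU_{b(t)})\le C\cE(t)+C|a(t)-\Phi_t(a^\infty)|^2 ,
\]
and \eqref{S3} follows. This proves assertion 2.

For the selection defining $M_t$, the point $a^\infty$ is a limit of Borel functions of the datum. Let $\widetilde\nu$ be the image of $\nu$ under $[\vr_0,\vm_0]\mapsto[r_{b(0)},r_{b(0)}\vU_{b(0)}]$. By assertion 1, the selected solution and its classical companion form a coupling of $M_t\nu$ and $M_t\widetilde\nu$. Integrating \eqref{S3} gives assertion 3. \qed

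\subsection{Proof of Theorem \ref{T2}}

We realize Bowen's heteroclinic attractor; see Takens \cite{Ta}. It is not structurally stable, so its two connections have to be restored by adjusting parameters.

\emph{Step 1: the planar model.} Choose a smooth compactly supported field $Z$ on $\R^2$, strictly inward on the boundary of a disc $B'$, with the following structure inside $B'$:
\begin{itemize}
\item there are two saddles $s^\pm$, each with eigenvalues $1$ and $-100$, whose first coordinates are $\beta\pm1$ for some $\beta\in\R$;
\item one orbit leads from $s^+$ to $s^-$ and another from $s^-$ to $s^+$;
\item these orbits bound a lens contained in $\{|b_1-\beta|<2\}$, and the remaining separatrices lie outside it.
\end{itemize}
Fix small boxes around the saddles, of diameter less than $\frac1{10}$.

Consider any field that is $C^3$-close to $Z$ and still has both connections. In coordinates that straighten the separatrices of a saddle, it takes the form
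\[
\dot y_1=y_1\big(\lambda^u+O(|y|)\big),\qquad\dot y_2=y_2\big(-\lambda^s+O(|y|)\big).
\]
The integral of $|y|$ over one passage through the box is bounded. Suppose that an orbit in the lens enters its $n$-th box at distance $e^{-\ell_n}$ from the stable separatrix. Integrating the logarithms of $y_1$ and $y_2$, we find that it stays in the box for the time $\ell_n/\lambda_n^u+O(1)$. It reaches the next box in time $O(1)$, with
\[
\ell_{n+1}=\frac{\lambda^s_n}{\lambda^u_n}\,\ell_n+O(1).
\]
The errors are uniform over the fields considered. Let $\Lambda_n=\prod_{j<n}\lambda^s_j/\lambda^u_j$. Each factor exceeds $99$, so $\ell_n=\Lambda_n(\ell_0+O(1))$.

Fix $\ell$ large, and suppose that the orbit starts near the entrance of the box at $s^+$, with $|\ell_0-\ell|\le1$. For $n\ge1$, its $n$-th passage begins before the time $3\ell\Lambda_{n-1}$ and lasts longer than $t_n=\frac12\ell\Lambda_n$. Hence the orbit spends more than $93$ percent of $[0,t_n]$ in the $n$-th box, and
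\begin{equation}\label{B1}
\frac{(-1)^n}{t_n}\int_0^{t_n}(b_1-\beta)\,\D t\ \ge\ \frac12 .
\end{equation}
The times $t_n$ depend on the field, but not on the orbit. After a translation, which only changes $\beta$, we may assume that the condition $|\ell_0-\ell|\le1$ holds for all orbits starting in a fixed small disc around the origin, and for all fields close enough to $Z$.

\emph{Step 2: restoring the connections.} Let $Z_\vartheta=Z+\vartheta_1Z^1+\vartheta_2Z^2$, where $|\vartheta_1|,|\vartheta_2|\le\vartheta_0$ and $\vartheta_0$ is small. The field $Z^j$ is supported in a flow box around a point of the $j$-th connection. There it is a nonnegative multiple of the transversal coordinate field, and it does not vanish at that point.

The signed distance between the two separatrices at the exit of this flow box has the sign of $\vartheta_j$. It depends continuously on the field in the $C^1$ topology. By the Poincar\'e--Miranda theorem, every continuous family of fields that is uniformly $C^1$-close to $\{Z_\vartheta\}$ contains a field with both connections.

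\emph{Step 3: the case $d=2$.} Apply Theorem \ref{T1} to the family $Z_\vartheta$ under [H1]. Take $B=B'$, a very small disc $K$ around the origin, $k\ge5$, and a small $\eta$. By Step 2, we can choose $\vartheta$ such that $\widetilde X$ has both connections. The companion orbit of every weak solution with data in $\mathcal D_*$ then satisfies \eqref{B1}, in the time variable $\tau t$.

By \eqref{S3}, the energy is uniformly bounded, and the averages of $\av{m_1}$ and $a_{0,1}+\delta b_1$ over $[0,T]$ differ by $O(1/T)$. Thus \eqref{S5} holds for all large $n$, with
\[
T_n=t_n/\tau,\qquad m_\pm=a_{0,1}+\delta\big(\beta\pm\tfrac14\big),\qquad\mathcal N=a_0+\delta K .
\]
We discard an even number of initial terms of the sequence.

\emph{Step 4: the case $d=3$.} Write $b=(b',b_3)$ and set
\[
X_\vartheta(b)=\Big(Z_\vartheta(b'),\ -\big(N+{\rm div}\,Z_\vartheta(b')\big)b_3\Big).
\]
This family is affine in $\vartheta$ and has divergence $-N$. For large $N$, it is strictly inward on the boundary of the ball $B$ with equatorial disc $B'$. Apply Theorem \ref{T1} under [H2], with $k\ge5$.

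Extend $\widetilde X-X_\vartheta$ from $\overline B$ by a fixed linear extension operator with compact support, and regard $b'$ as a variable on a large torus. For large $N$, the invariant surface $\{b_3=0\}$ is normally attracting of order five. We use the persistence theorem for such surfaces \cite{F}, \cite{HPS}. It states that every $C^5$-close field has a $C^5$-close invariant graph, which depends continuously on the field. Moreover, each nearby orbit converges, exponentially and uniformly, to an orbit on the graph that starts close to it.

The fields induced on these graphs form a continuous planar family close to $\{Z_\vartheta\}$. We choose $\vartheta$ by Step 2 and conclude as in Step 3.

\emph{Step 5: statistical solutions.} The observable $\av{m_1}$ is continuous on $\mathcal D$ and uniformly bounded along our trajectories, so it may be truncated to a bounded continuous function. The times $T_n$ are the same for all trajectories. Integrating \eqref{S5} with respect to $\nu$ shows that $\frac1T\int_0^TM_t\nu\,\D t$ has no narrow limit. \qed

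\subsection{Proof of Corollary \ref{T3}}

The suspension of Plykin's attractor \cite{Pl} can be placed in a solid torus in $\R^3$. This gives a smooth field $X$ with a hyperbolic attractor of positive topological entropy. Let $B$ be a smooth trapping neighborhood whose maximal invariant set is this attractor. Apply Theorem \ref{T1} under [H1], with $a_0$ small and $K$ a closed ball.

Hyperbolic attractors persist under $C^1$-small perturbations, up to orbit equivalence \cite{KH}. Hence the maximal invariant set of $\widetilde X$ in $B$ is again a hyperbolic attractor of positive entropy. The map $b\mapsto[r_b,r_b\vU_b]$ is injective because $\av{r_b\vU_b}=a_0+\delta b$. By \eqref{S3}, the image of the attractor attracts all weak solutions with data in $\mathcal D_*$. The variational principle provides invariant measures of positive entropy. By assertion 1, their images are fixed by $M_t$ for every statistical solution. \qed

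\section{Conclusion, open problems}\label{C}

Statistical solutions of the periodic barotropic system need not have long time statistics, even for a small smooth force and a fluid starting from rest. No selection criterion, including maximal dissipation, can repair this, since \eqref{S5} holds for all weak solutions.

Theorem \ref{T1} also transfers to \eqref{i1} any phenomenon of two or three dimensional flows that persists under small $C^k$ perturbations. For instance, the Lorenz field has constant negative divergence and a robust strange attractor (Tucker \cite{Tu}). By case [H2], a Lorenz attractor occurs arbitrarily close to the state of rest.

Our method has clear limits. It relies on the $d$-parameter family of uniform motions, which exists on the torus but not under the no--slip or in/out flow conditions of \cite{FF}, \cite{FFH}. The ergodic hypothesis for those boundary conditions is not decided here. The force in Theorem \ref{T2} is tuned, and we make no claim about generic forces. Finally, the strong right continuity of weak solutions, left open in \cite{FF}, is neither used nor resolved.

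\begin{thebibliography}{99}
\small
\bibitem{B} D. Basari\'c. Semiflow selection for the compressible Navier--Stokes system. \emph{J. Evol. Equ.} 21, 2021.
\bibitem{BFN} J. B\v rezina, E. Feireisl, A. Novotn\'y. Globally bounded trajectories for the barotropic Navier--Stokes system with general boundary conditions. arXiv:2007.11878.
\bibitem{FF} F. Fanelli, E. Feireisl. Statistical solutions to the barotropic Navier--Stokes system. arXiv:2003.04431.
\bibitem{FFH} F. Fanelli, E. Feireisl, M. Hofmanov\'a. Ergodic theory for energetically open compressible fluid flows. arXiv:2006.02278.
\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier--Stokes system. \emph{J. Math. Fluid Mech.} 14, 2012.
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3, 2001.
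\bibitem{F} N. Fenichel. Persistence and smoothness of invariant manifolds for flows. \emph{Indiana Univ. Math. J.} 21, 1971.
\bibitem{FMRT} C. Foias, O. Manley, R. Rosa, R. Temam. \emph{Navier--Stokes Equations and Turbulence}. Cambridge University Press, 2001.
\bibitem{HPS} M. Hirsch, C. Pugh, M. Shub. \emph{Invariant Manifolds}. Lecture Notes in Math. 583, Springer, 1977.
\bibitem{HPZ} G. Hong, H. Peng, C. Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843.
\bibitem{KH} A. Katok, B. Hasselblatt. \emph{Introduction to the Modern Theory of Dynamical Systems}. Cambridge University Press, 1995.
\bibitem{L} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol. 2}. Oxford University Press, 1998.
\bibitem{LZ} Y. Liu, P. Zhang. Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations. arXiv:2611.27830.
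\bibitem{O} OpenAI. Universal computation with eventually stationary Navier--Stokes forcing. Preprint, github.com/openai/math, 2026.
\bibitem{PSW} Y. Peng, X. Shi, Y. Wu. Exponential decay for Lions--Feireisl's weak solutions to the barotropic compressible Navier--Stokes equations in 3D bounded domains. \emph{Indiana Univ. Math. J.} 70, 2021.
\bibitem{Pl} R. V. Plykin. Sources and sinks of A-diffeomorphisms of surfaces. \emph{Math. USSR Sb.} 23, 1974.
\bibitem{P} P. Pol\'a\v cik. High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations. \emph{J. Differential Equations} 119, 1995.
\bibitem{RT} D. Ruelle, F. Takens. On the nature of turbulence. \emph{Comm. Math. Phys.} 20, 1971.
\bibitem{S} R. J. Sacker. A new approach to the perturbation theory of invariant surfaces. \emph{Comm. Pure Appl. Math.} 18, 1965.
\bibitem{SX} X. Song, C. Xiong. Uniform exponential stability for finite energy weak solutions to the barotropic compressible Navier--Stokes equations with large potential external forces. arXiv:2610.35320.
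\bibitem{St} S. Strogatz. \emph{Nonlinear Dynamics and Chaos}. Addison-Wesley, 1994.
\bibitem{Ta} F. Takens. Heteroclinic attractors: time averages and moduli of topological conjugacy. \emph{Bol. Soc. Brasil. Mat.} 25, 1994.
\bibitem{Tao} T. Tao. On the universality of the incompressible Euler equation on compact manifolds. \emph{Discrete Contin. Dyn. Syst.} 38, 2018.
\bibitem{TL} F. Torres de Lizaur. Chaos in the incompressible Euler equation on manifolds of high dimension. \emph{Invent. Math.} 228, 2022.
\bibitem{Tu} W. Tucker. A rigorous ODE solver and Smale's 14th problem. \emph{Found. Comput. Math.} 2, 2002.
\bibitem{Va} S. Vakulenko. Strange attractors for Oberbeck--Boussinesq model. \emph{J. Dynam. Differential Equations} 33, 2021.
\bibitem{V} A. Valli. Periodic and stationary solutions for compressible Navier--Stokes equations via a stability method. \emph{Ann. Scuola Norm. Sup. Pisa} 10, 1983.
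\bibitem{VF} M. I. Vishik, A. V. Fursikov. \emph{Mathematical Problems of Statistical Hydromechanics}. Kluwer, 1988.
\end{thebibliography}

\end{document}
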